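\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\ex}{ex}

\title{A short proof for the maximum number of shortest odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_{\mathcal P}(n,H,\mathcal F)$ be the largest number of copies of $H$ that an $\mathcal F$-free planar graph of order $n$ can have.
Wang, Gy\H{o}ri and He proved that, for $k\ge 3$ and sufficiently large $n$, the number $\ex_{\mathcal P}(n,C_{2k+1},\{C_3,C_5,\ldots,C_{2k-1}\})$ is the largest product of $k$ positive integers with sum $n-k-1$.
We give a short, self-contained proof, which works for every $n\ge 2k+1$.
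It is a single induction, in which faces are folded and the cycles lost in a fold are recorded by marks on paths of length two.
\end{abstract}

\section{Introduction}

We write $C_\ell$ for the cycle of length $\ell$.
For a graph $H$ and a family $\mathcal F$ of graphs, the generalized planar Tur\'an number $\ex_{\mathcal P}(n,H,\mathcal F)$ is the largest number of copies of $H$ among planar graphs of order $n$ with no subgraph in $\mathcal F$.

Cycles have received particular attention.
When nothing is forbidden, the exact answer is due to Hakimi and Schmeichel~\cite{HS} for $C_3$ and $C_4$, and to Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} for $C_5$.
Cox and Martin~\cite{CM} reduced the asymptotic problem for even cycles to a question about weighted graphs, which Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} answered.
For odd cycles, such a reduction was found by Heath, Martin and Wells~\cite{HMW}, and Liu and Wu~\cite{LW} recently obtained the sharp constant.
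In triangle-free planar graphs, Gy\H{o}ri and Hama Karim~\cite{GK} settled the cases $C_4$, $C_5$ and $C_6$, and Lou, Song, Yan and Zhou~\cite{LSYZ} settled longer even cycles for large $n$.

This paper concerns $C_{2k+1}$ when every shorter odd cycle is forbidden.
Grzesik and Kielak~\cite{GrK} studied this question without the planarity condition, and Wang, Gy\H{o}ri and He~\cite{WGH} solved the planar version for sufficiently large $n$.
We give a new proof of their theorem, with no threshold on $n$.
Recall that a caterpillar is a tree containing a path that meets all of its edges.

\begin{theorem}\label{thm:main}
For all $k\ge 3$ and $n\ge 2k+1$,
\[
  \ex_{\mathcal P}(n,C_{2k+1},\{C_3,C_5,\ldots,C_{2k-1}\})=h_k(n),
\]
where $h_k(n)$ is the maximum of $x_1x_2\cdots x_k$ over positive integers with $x_1+\cdots+x_k=n-k-1$.
If $x_1,\ldots,x_k$ attain this maximum, then the following graphs from~\cite{WGH} are extremal.
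\begin{enumerate}
  \item Take vertices $u_1,\ldots,u_k$. For $1\le i\le k-1$, add a set $V_i$ of $x_i$ common neighbors of $u_i$ and $u_{i+1}$.
  \item Add a caterpillar with $x_k$ edges and color classes $A_1,A_2$. Join $u_1$ to all of $A_1$, and $u_k$ to all of $A_2$.
\end{enumerate}
\end{theorem}

The proof in~\cite{WGH}, the only earlier one that we know, first finds the approximate shape of an extremal graph and then eliminates the exceptional vertices.
Ours needs neither step and has no asymptotic estimates.
It combines two known ideas.
One is the folding lemma of Klostermeyer and Zhang~\cite{KZ}, from the theory of graph homomorphisms.
The other is symmetrization in the style of Zykov~\cite{Zy} and Motzkin and Straus~\cite{MS}, which is applied in~\cite{WGH} to vertices of degree two.
We prove both in the form that we need.
What we add is a way to keep count of the cycles through a fold, and a reduction for the graphs that cannot be folded.

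Section~\ref{sec:prelim} contains notation, two elementary estimates and an outline.
In Section~\ref{sec:marks} we derive Theorem~\ref{thm:main} from a stronger statement, Theorem~\ref{thm:marked}, which is proved in Section~\ref{sec:proof}.

\section{Preliminaries and Proof Outline}\label{sec:prelim}

Fix $k\ge 3$ and put $g=2k+1$.
Graphs are simple, and plane graphs are drawn on the sphere.
A \textbf{$2$-path} is a path with two edges, and a \textbf{$g$-cycle} is a cycle of length $g$.
Let $\mathcal G$ be the class of connected plane graphs that have a $g$-cycle and no shorter odd cycle.
Every closed walk of odd length contains an odd cycle, which gives the following.

\begin{observation}\label{obs:walk}
In a graph $G\in\mathcal G$, every closed walk of odd length at most $g$ is a $g$-cycle, and no $g$-cycle has a chord.
\end{observation}

The length of a face is the length of its boundary walk, and the face is \textbf{odd} or \textbf{even} according to this length.
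Let $v(G)$, $e(G)$, $f(G)$ and $f_o(G)$ be the numbers of vertices, edges, faces and odd faces of $G$.
In the induction, the role of $v(G)$ is played by the \textbf{weight}
\[
  \omega(G)=2+f(G)+\frac{2k-3}{2}\,f_o(G).
\]

\begin{lemma}\label{lem:weight}
If $G\in\mathcal G$, then $\omega(G)$ is an integer and $g\le\omega(G)\le v(G)$.
\end{lemma}

\begin{proof}
The face lengths sum to $2e(G)$, so $f_o(G)$ is even.
It is positive because $G$ is not bipartite.
Thus $\omega(G)$ is an integer and is at least $2+2+(2k-3)=g$.
Even faces have length at least $4$ and odd faces have length at least $g$, so $2e(G)\ge 4f(G)+(2k-3)f_o(G)$.
Euler's formula now gives $v(G)=2+e(G)-f(G)\ge\omega(G)$.
\end{proof}

The function $h_k$ is increasing, and the maximum defining it is attained when the factors differ by at most one.
We need one more fact about it.

\begin{lemma}\label{lem:h}
Let $N\ge g$ be an integer, and suppose that $qB\le h_k(N+q-1)$ for every positive integer $q$.
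Then $h_k(N)+B\le h_k(N+2k-2)$.
\end{lemma}

\begin{proof}
Let $m=N-k-2\ge k-1$ and $q=\lfloor m/(k-1)\rfloor$.
Write $m=y_1+\cdots+y_{k-1}$ with all $y_i\in\{q,q+1\}$.
Then $h_k(N+q-1)=qy_1\cdots y_{k-1}$.
By the AM--GM inequality and $(1+\frac1{k-1})^{k-1}<3$,
\[
  B\le y_1\cdots y_{k-1}\le\Big(\frac{m}{k-1}\Big)^{k-1}<3\Big(\frac mk\Big)^{k-1}.
\]
On the other hand, adding one to a factor of an optimal product shows that, for $j\ge g$,
\[
  h_k(j+1)-h_k(j)\ge\Big\lfloor\frac{j-k-1}{k}\Big\rfloor^{k-1}\ge\Big(\frac{j-2k}{k}\Big)^{k-1}.
\]
This is at least $(m/k)^{k-1}$ for each of the $k\ge3$ values $j=N+k-2,\ldots,N+2k-3$.
Summing over them proves the lemma.
\end{proof}

The upper bound in Theorem~\ref{thm:main} is obtained in three steps.
\begin{enumerate}
  \item In Section~\ref{sec:marks}, we allow $2$-paths to carry marks. A mark acts like a spare copy of the middle vertex that does not have to be drawn, and it costs one unit of weight.
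  \item In Sections~\ref{sub:corner} and~\ref{sub:fold}, we show that if some face is not bounded by a $g$-cycle, then two vertices can be identified. The drop in weight pays for marks that replace all the lost cycles.
  \item In Sections~\ref{sub:two} and~\ref{sub:end}, every face is bounded by a $g$-cycle. Unless the graph is a cycle, we delete a vertex of degree two that meets no mark. The weight drops by $2k-2$, which is enough by Lemma~\ref{lem:h}.
\end{enumerate}

\section{Marked graphs}\label{sec:marks}

A \textbf{marking} of $G\in\mathcal G$ is a finite set $M$ of \textbf{marks}, each placed on a $2$-path of $G$.
Several marks may be placed on the same path.
The vertices and edges of a mark are those of its path.
A \textbf{marked cycle} is a pair $(C,S)$, where $C$ is a $g$-cycle and $S\subseteq M$ is a possibly empty set of pairwise edge-disjoint marks contained in $C$.
Let $c(G,M)$ be the number of marked cycles.
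In particular, $c(G,\emptyset)$ is the number of $g$-cycles.

We call $M$ \textbf{compatible} if every mark lies on a $g$-cycle, and any two marks placed on different paths are edge-disjoint and lie on a common $g$-cycle.
This is the analogue for marks of property~(2) in~\cite{WGH}.

\begin{lemma}\label{lem:sym}
For every marking $M$ of $G\in\mathcal G$, there is a compatible marking $M'$ of $G$ with $|M'|\le|M|$ and $c(G,M')\ge c(G,M)$.
\end{lemma}

\begin{proof}
Discard the marks that lie on no $g$-cycle.
Suppose that two different paths $P$ and $Q$, carrying $m_P>0$ and $m_Q>0$ marks, share an edge or lie on no common $g$-cycle.
A marked cycle uses at most one of these $m_P+m_Q$ marks.
Hence the number of marked cycles is $\alpha+\beta m_P+\gamma m_Q$, where $\alpha,\beta,\gamma$ do not depend on $m_P$ or $m_Q$.
Assume that $\beta\ge\gamma$, and move all marks from $Q$ to $P$.
The count does not decrease, and fewer paths carry marks.
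After finitely many such moves the marking is compatible.
\end{proof}

The statement that we prove by induction is the following.

\begin{theorem}\label{thm:marked}
If $G\in\mathcal G$ and $M$ is a marking of $G$, then $c(G,M)\le h_k\big(\omega(G)+|M|\big)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:marked}]
Let $G$ be a planar graph of order $n$ with no odd cycle shorter than $g$.
We may assume that $G$ has a $g$-cycle and, after adding bridges, that it is connected.
Draw it on the sphere.
Theorem~\ref{thm:marked} and Lemma~\ref{lem:weight} give $c(G,\emptyset)\le h_k(\omega(G))\le h_k(n)$.

Now consider the construction.
It has $k+1+\sum x_i=n$ vertices, divided into the $g$ layers
\[
  \{u_1\},\,V_1,\,\{u_2\},\,\ldots,\,V_{k-1},\,\{u_k\},\,A_2,\,A_1,
\]
and every edge joins two cyclically consecutive layers.
Place the layers on $g$ equally spaced rays from a point, ordering $A_1$ and $A_2$ along the caterpillar so that its edges do not cross.
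Every other sector contains only a star, so the graph is planar.
An odd cycle projects to an odd closed walk in $C_g$, and therefore meets every layer.
So there is no odd cycle shorter than $g$, and a $g$-cycle amounts to a choice of one vertex from each $V_i$ and one edge of the caterpillar.
There are $x_1\cdots x_k=h_k(n)$ such choices.
\end{proof}

\begin{remark*}
The construction is stated in~\cite{WGH} with an arbitrary tree, but planarity requires a caterpillar.
Any other tree contains three paths $zy_iz_i$ that meet only in $z$, say with $z\in A_1$.
Each $y_i$ is then joined to $z$, to $u_k$, and through $z_i$ to $u_1$, giving a subdivision of $K_{3,3}$.
This does not affect the extremal value.
\end{remark*}

\section{Proof of Theorem~\ref{thm:marked}}\label{sec:proof}

A \textbf{corner} is a $2$-path whose edges are consecutive on the boundary walk of a face.
Subgraphs of a plane graph always inherit its drawing.

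\subsection{Find a corner to fold}\label{sub:corner}

The next statement is a form of the folding lemma~\cite{KZ}; see~\cite{Zh} for a dual version.
We prove it by the standard uncrossing of odd cuts.

\begin{lemma}\label{lem:corner}
If every corner of $G\in\mathcal G$ lies on a $g$-cycle, then every face of $G$ is bounded by a $g$-cycle.
\end{lemma}

\begin{proof}
For a set $X$ of faces, let $\partial X$ be the set of edges with a face of $X$ on exactly one side.
Call $X$ odd if it contains an odd number of odd faces, or equivalently if $|\partial X|$ is odd.
Every vertex meets an even number of edges of $\partial X$, so $\partial X$ is an edge-disjoint union of cycles.
Hence an odd set $X$ has $|\partial X|\ge g$, with equality only if $\partial X$ is a $g$-cycle.

Fix a face $F$.
We claim that \emph{if two $g$-cycles $C$ and $D$ share an edge of $F$, then some $g$-cycle contains all edges of $F$ that lie in $C\cup D$}.
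Write $C=\partial X$ and $D=\partial Y$ with $F\in X\cap Y$.
Both $X$ and $Y$ are odd.
Comparing the contribution of each edge with its contribution to $|\partial X|+|\partial Y|=2g$, we get
\[
  |\partial(X\cap Y)|+|\partial(X\cup Y)|\le 2g,
  \qquad
  |\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le 2g-2.
\]
The term $-2$ comes from the shared edge, which separates $F$ from a face outside $X\cup Y$.
By the second inequality, $X\setminus Y$ and $Y\setminus X$ are not both odd.
Therefore $X\cap Y$ is odd, and so is $X\cup Y$.
By the first inequality, $\partial(X\cap Y)$ is a $g$-cycle.
It contains every edge of $F$ in $\partial X\cup\partial Y$, which proves the claim.

Every edge of $G$ has an end of degree at least two, so it lies in a corner and hence on a cycle.
Thus $G$ has no bridge, and the boundary walk $e_1e_2\ldots e_\ell$ of $F$ repeats no edge.
Each $e_ie_{i+1}$ is a corner, and so lies on a $g$-cycle.
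By the claim and induction on $i$, some $g$-cycle contains $e_1,\ldots,e_i$, for every $i\le\ell$.
For $i=\ell$, this cycle must be the boundary of $F$.
\end{proof}

\subsection{Count marked cycles after a fold}\label{sub:fold}

\begin{lemma}\label{lem:fold}
Let $M$ be a marking of $G\in\mathcal G$, and suppose that some corner lies on no $g$-cycle.
Then there is a graph $G'\in\mathcal G$ with a marking $M'$ such that
\[
  e(G')<e(G),\qquad \omega(G')+|M'|\le\omega(G)+|M|,\qquad c(G',M')\ge c(G,M).
\]
\end{lemma}

\begin{proof}
Let $azb$ be such a corner, on a face $F$.
As $G$ has no triangle, $a$ and $b$ are not adjacent.
Draw an auxiliary edge $ab$ in $F$ that cuts off the triangle $azb$.
Let $x_1,\ldots,x_r$ be all the common neighbors of $a$ and $b$, labeled so that $ab,ax_1,\ldots,ax_r$ occur in this cyclic order around $a$.
Contract $ab$ to a vertex $w$, and delete one edge from each of the $r\ge1$ parallel pairs that arise.
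The result is a connected plane graph $G'$ with $e(G')=e(G)-r$.
Let $\varphi\colon G\to G'$ be the homomorphism that identifies $a$ and $b$.

An odd cycle of $G'$ shorter than $g$ would come from an $(a,b)$-path in $G$ of odd length at most $g-2$.
By Observation~\ref{obs:walk}, this path would form a $g$-cycle with $azb$, contrary to our choice.
So $G'$ has no such cycle.
The image of a $g$-cycle of $G$ is a closed walk of length $g$, and must therefore be a $g$-cycle.
Hence $G'\in\mathcal G$, and no $g$-cycle of $G$ contains both $a$ and $b$.

Euler's formula gives $f(G')=f(G)-(r-1)$.
Adding and contracting $ab$ shortens $F$ by two and creates a face of length two, so it preserves the number of odd faces.
Deleting a parallel edge merges two faces, which cannot increase that number.
Thus
\begin{equation}\label{eq:drop}
  \omega(G')\le\omega(G)-(r-1).
\end{equation}

We claim that \emph{if a $g$-cycle $C$ of $G$ contains $x_ibx_j$, then $|i-j|=1$}.
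Indeed, $C$ avoids $a$, and it avoids the other common neighbors because it has no chord.
So the interior of the path $C-b$ lies in one of the regions into which the auxiliary edge and the paths $ax_1b,\ldots,ax_rb$ divide the sphere.
Both $x_i$ and $x_j$ are on the boundary of this region, and the claim follows.

We may assume that every mark of $M$ lies on a $g$-cycle, so that $\varphi$ takes its path to a $2$-path.
Let $M'$ consist of the marks of $M$, placed on these images, and new marks $\mu_1,\ldots,\mu_{r-1}$, with $\mu_i$ placed on $x_iwx_{i+1}$.
By~\eqref{eq:drop}, $\omega(G')+|M'|\le\omega(G)+|M|$.
Send a marked cycle $(C,S)$ of $G$ to
\[
\begin{cases}
  (\varphi(C),\,S\cup\{\mu_i\}) & \text{if $C$ contains $x_ibx_{i+1}$ and no mark of $S$ contains $b$,}\\
  (\varphi(C),\,S) & \text{if this holds for no $i$.}
\end{cases}
\]
The result is a marked cycle of $G'$, since $\varphi$ is injective on $C$.

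It remains to check that this map is injective.
Two different marked cycles with the same image have the same set $S$, and their cycles differ only in that one uses a path $xay$ where the other uses $xby$.
Then $x$ and $y$ are common neighbors of $a$ and $b$, so $\{x,y\}=\{x_i,x_{i+1}\}$ for some $i$ by the claim.
The marks of $S$ lie on both cycles, so they avoid $b$.
Hence the cycle through $b$ receives $\mu_i$ and the cycle through $a$ does not, a contradiction.
\end{proof}

\subsection{Find a vertex of degree two}\label{sub:two}

For a $2$-path $P$ that lies on a $g$-cycle of $G\in\mathcal G$, let $G_P$ be the union of all $g$-cycles containing $P$.
Note that $G_P\in\mathcal G$.

\begin{lemma}\label{lem:two}
Suppose that every face of $G\in\mathcal G$ is bounded by a $g$-cycle, and that $G$ is not a cycle.
Let $P$ be a $2$-path on a $g$-cycle.
Then
\begin{enumerate}
  \item[(a)] $\omega(G_P)\le\omega(G)-(2k-2)$;
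  \item[(b)] some vertex of degree two in $G$ does not belong to $G_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $gf(G)=2e(G)>2g$, we can write $f(G)=2p+2$ with an integer $p\ge1$.
Then
\begin{equation}\label{eq:G}
  e(G)=g+gp,\qquad v(G)=\omega(G)=g+(g-2)p.
\end{equation}
Every edge lies on a cycle, so $G$ is $2$-edge-connected.
Put $H=G_P$.

(a) Let $xy$ be an edge of $P$.
The graph $H-xy$ is a union of $(x,y)$-paths of length $2k$.
Suppose that a vertex is reached after $i$ steps on one of them and after $j$ steps on another, with $i+j$ odd.
Then there are closed walks of odd lengths $i+j$ and $4k-i-j$, and one of these is shorter than $g$, which is impossible (compare~\cite[Lemma~4]{WGH}).
So the parity of the position properly $2$-colors $H-xy$.
Every odd face of $H$ is therefore incident with $xy$, and hence $f_o(H)=2$.

Let $s$ be the number of even faces of $H$.
The length of a face of $H$ has the same parity as the total length of the faces of $G$ inside it.
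Thus each even face of $H$ contains at least two faces of $G$, and each odd face contains at least one.
It follows that $s\le p$.
By~\eqref{eq:G},
\[
  \omega(H)=g+s\le g+p=\omega(G)-(2k-2)p\le\omega(G)-(2k-2).
\]

(b) By Euler's formula, $e(H)-v(H)=s$.
Build $H$ by starting from one $g$-cycle through $P$ and adding the others one at a time.
A cycle that brings a new edge raises the number of edges minus the number of vertices by at least one, and it brings at most $g-3$ new vertices.
Hence
\begin{equation}\label{eq:H}
  v(H)\le g+(g-3)s.
\end{equation}

Each even face of $H$ has an edge of $G$ inside it.
If it has no vertex of $G$ inside it, then both ends of this edge are in $H$.
Otherwise, at least two edges join the vertices inside it to $H$, by $2$-edge-connectivity.
So the degrees in $G$ of the vertices of $H$ sum to at least $2e(H)+2s=2v(H)+4s$.
If every vertex outside $H$ had degree at least three, we would have $2e(G)\ge 2v(H)+4s+3(v(G)-v(H))$.
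Together with~\eqref{eq:G} and~\eqref{eq:H}, this gives
\[
  g+(g-6)p=3v(G)-2e(G)\le v(H)-4s\le g+(g-7)s.
\]
This is impossible, because $g\ge7$, $s\le p$ and $p\ge1$.
As $G$ has minimum degree at least two, (b) follows.
\end{proof}

\subsection{Induction: complete the proof}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
We use induction on $e(G)$, for all markings at once.
If some corner lies on no $g$-cycle, we apply the induction hypothesis to the pair $(G',M')$ from Lemma~\ref{lem:fold}.
By Lemma~\ref{lem:corner}, we may therefore assume that every face is bounded by a $g$-cycle.
By Lemma~\ref{lem:sym}, we may also assume that $M$ is compatible.

\medskip
\textbf{Case 1:} $G$ is a cycle.
Then $\omega(G)=g$.
The paths that carry marks are edge-disjoint, so there are at most $k$ of them.
Let $m_1,\ldots,m_k$ be their numbers of marks, padded with zeros if necessary.
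Since $\sum(1+m_i)=k+|M|=(g+|M|)-k-1$, we have
\[
  c(G,M)=\prod_{i=1}^k(1+m_i)\le h_k(g+|M|).
\]

\textbf{Case 2:} $G$ is not a cycle.
Let $P$ be a path that carries a mark, or any $2$-path on a $g$-cycle if $M=\emptyset$.
By compatibility, all marks lie in $G_P$.
Lemma~\ref{lem:two}(b) thus gives a vertex $u$ of degree two that belongs to no mark.
Put
\[
  N=\omega(G)+|M|-(2k-2).
\]

Deleting $u$ keeps the graph connected, merges two odd faces into one even face, and leaves the other faces, of which there are at least two, unchanged.
So $G-u\in\mathcal G$ and $\omega(G-u)=\omega(G)-(2k-2)$.
In particular, $N\ge g$.
By induction, at most $h_k(N)$ marked cycles avoid $u$.

Let $B$ be the number of marked cycles through $u$, and let $Q$ be the $2$-path with middle vertex $u$.
This path lies on a facial $g$-cycle, and all $B$ marked cycles lie in $G_Q$ and contain $Q$.
By Lemma~\ref{lem:two} applied to $Q$, the graph $G_Q$ has fewer edges than $G$, and $\omega(G_Q)+|M|\le N$.
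Given $q\ge1$, mark $G_Q$ with those marks of $M$ that it contains and with $q-1$ new marks on $Q$.
No mark of $M$ shares an edge with $Q$.
So each of the $B$ marked cycles yields $q$ marked cycles of $G_Q$, by taking one new mark or none, and these are all different.
By induction, $qB\le h_k(N+q-1)$ for every $q\ge1$.
Lemma~\ref{lem:h} now gives
\[
  c(G,M)\le h_k(N)+B\le h_k(N+2k-2)=h_k\big(\omega(G)+|M|\big).\qedhere
\]
\end{proof}

\section{Conclusion}

Two features keep the argument short.
\begin{itemize}
  \item Marks are not drawn, so they can be moved without any check of planarity or of short odd cycles. Folding turns the caterpillar in an extremal graph into marks whatever its shape, so the separate treatment of stars and long paths in~\cite{WGH} is not needed.
  \item The exact value $h_k$ arises only from a single marked $g$-cycle, which has room for $k$ edge-disjoint $2$-paths. Every other graph that cannot be folded has surplus odd faces, and their weight leaves enough slack for a crude estimate.
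\end{itemize}

Like~\cite{WGH}, we have not determined all extremal graphs; this would require following equality through Lemmas~\ref{lem:sym} and~\ref{lem:fold}.
It is conjectured in~\cite{WGH}, following work of Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia and Zamora~\cite{Gh} and of Savery~\cite{Sa}, that $h_k(n)$ also bounds the number of induced copies of $C_{2k+1}$ in an arbitrary planar graph of order $n$.
Our proof does not address this, since a fold may add a chord to an induced cycle once shorter odd cycles are allowed.

\end{document}
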